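\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}

\title{Generalized Gaussian Multiterminal Source Coding: Converse Bounds and Symmetry Breaking}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that $\ell$ unit-variance Gaussian sources with common correlation coefficient $\rho>0$ are compressed by $\binom{\ell}{m}$ encoders, one for each set of $m$ sources, and are reconstructed jointly within mean squared error $d$. Chen, Xie, Chang, Wang, and Wang showed that this system matches centralized coding up to an explicit distortion threshold. Beyond the threshold they gave an upper bound on the rate and conjectured that it is tight. We prove a converse for arbitrary codes with overlapping observations, and deduce that their threshold is exact for every $\ell$ and $m$. For fixed $m$ and every $d<1-\rho$, their bound is shown to be tight up to a term that vanishes as $\ell\to\infty$. The gap to centralized coding has order $\sqrt{\ell}$ at $d=1-\rho$, and its limit points are determined within a factor of $m$ for $d>1-\rho$. For finite $\ell$ the conjecture is false: when $2\le m\le\ell-2$, asymmetric test channels do strictly better at every distortion above a second explicit threshold, which tends to $1-\rho$.
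\end{abstract}

\section{Introduction}

\IEEEPARstart{I}{n} multiterminal source coding, correlated data are compressed at separate sites and decoded together. The lossless problem was settled by Slepian and Wolf \cite{SW73}, and the standard scheme for the lossy problem is that of Berger and Tung \cite{Berger78,Tung78}. Under mean squared error, its sum rate is optimal for two Gaussian sources and for any number of symmetrically correlated ones \cite{WTV08,WCW10}. For positively correlated sources, the converse proofs introduce a hidden variable given which the messages are independent, as in the CEO problem \cite{Oohama98}.

This device fails when the observations of the encoders overlap. Such generalized systems were introduced by Chen, Etezadi, and Khisti \cite{CEK17}, who determined when they match centralized coding in the high-resolution regime. The high-resolution gap was computed in \cite{XTZC20} for at most three sources, and achievability results for Markov sources observed through overlapping windows were recently given in \cite{CCK26}. The work closest to ours is that of Chen, Xie, Chang, Wang, and Wang \cite{CXCWW}, where each $m$-subset of $\ell$ symmetrically correlated Gaussian sources has its own encoder. They solved this problem for non-positive correlation. For positive correlation they solved it below a distortion threshold, and conjectured that a symmetric Berger-Tung scheme stays optimal above it. The conjecture was left open even in the large $\ell$ limit. To our knowledge, no lower bound other than the centralized rate has been available for $1<m<\ell$.

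We give such a lower bound here. It shows that the threshold of \cite{CXCWW} is exact, and it proves the large $\ell$ form of the conjecture at all distortions below $1-\rho$. We also disprove the conjecture for finite $\ell$. At distortions $1-\rho$ and above, our asymptotic bounds have the right order, but their constants do not match.

The converse studies the score of the messages with respect to one source when all other sources are revealed. Two such scores are correlated only to the extent that each depends on the other source, and this dependence can be charged to the entropy of the messages. The ingredients are the relation between information and estimation error in Gaussian noise \cite{GSV05}, the Efron-Stein projections \cite{ES81}, and Shearer's inequality \cite{CGFS86}. Such projections were applied to score functions in the work on entropy power inequalities \cite{ABBN04,MB07}. Bounds on Fisher information in terms of rate, without overlapping observations, appear in \cite{BO21}.

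Section \ref{sec:main} defines the problem and states three theorems, which are proved in Sections \ref{sec:p1}, \ref{sec:p2}, and \ref{sec:p3}. Section \ref{sec:num} gives numerical examples, and Section \ref{sec:con} lists what remains open.

Notation: Logarithms are natural. We write $[\ell]$ for $\{1,\ldots,\ell\}$, $\one_{\cS}$ for the indicator vector of $\cS\subseteq[\ell]$, $\one$ for $\one_{[\ell]}$, and $e_i$ for $\one_{\{i\}}$. The error covariance of the conditional mean of $X$ given $W$ is $\cov(X|W)$. For random vectors, $\langle\xi,\zeta\rangle\triangleq\E[\xi^T\zeta]$ and $\|\xi\|^2\triangleq\langle\xi,\xi\rangle$. We set $\varphi(x)\triangleq x-1-\log x$ for $x>0$. Numbered items of \cite{CXCWW} refer to its arXiv version.

\section{Problem Definition and Main Results}\label{sec:main}

Fix $\rho\in(0,1)$ and put
\[
\lambda\triangleq1-\rho,\qquad\Lambda\triangleq1+(\ell-1)\rho .
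\]
Let $X=(X_1,\ldots,X_\ell)^T$ be a zero-mean Gaussian vector with covariance $\Sigma\triangleq\lambda I+\rho\one\one^T$. This matrix has eigenvalue $\Lambda$ on $\one$ and eigenvalue $\lambda$ on $\one^\perp$. Let $X(1),X(2),\ldots$ be independent copies of $X$, and let $X_i^n\triangleq(X_i(1),\ldots,X_i(n))$.

\begin{definition}
An $(\ell,m)$ code of length $n$ assigns to each $\cS\subseteq[\ell]$ with $|\cS|=m$ a message $W_{\cS}$, which is a function of $(X_i^n)_{i\in\cS}$ with values in a finite set $\mathcal{C}_{\cS}$. With $W\triangleq(W_{\cS})_{\cS}$, its rate and distortion are
\[
\frac1n\sum_{\cS}\log|\mathcal{C}_{\cS}|\quad\text{and}\quad\frac1{n\ell}\sum_{t=1}^n\tr(\cov(X(t)|W)).
\]
For $d\in(0,1)$, the rate-distortion function $r^{(\ell,m)}(d)$ is the least $r$ such that, for every $\epsilon>0$, some code has rate at most $r+\epsilon$ and distortion at most $d+\epsilon$.
\end{definition}

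We begin with three known results. The first is reverse water-filling \cite[Prop. 1]{CXCWW}.

\begin{proposition}\label{prop:cen}
The centralized rate $r^{(\ell,\ell)}(d)$ is the minimum of
\[
\frac{\ell-1}2\log\frac{\lambda}{d_1}+\frac12\log\frac{\Lambda}{d_\ell}
\]
over $d_1\in(0,\lambda]$ and $d_\ell\in(0,\Lambda]$ with $(\ell-1)d_1+d_\ell\le\ell d$. The unique minimizer is $(d,d)$ if $d\le\lambda$, and $(\lambda,\ell d-(\ell-1)\lambda)$ if $d\ge\lambda$.
\end{proposition}

Our results concern the gap
\[
\Delta^{(\ell,m)}(d)\triangleq r^{(\ell,m)}(d)-r^{(\ell,\ell)}(d)\ge0 .
\]
The second known result is the Berger-Tung bound \cite[Prop. 3]{CXCWW} for test channels that add independent standard Gaussian noises to the variables $\sqrt{w_{\cS}}\,\one_{\cS}^TX$.

\begin{proposition}\label{prop:BT}
If $w_{\cS}\ge0$ for all $m$-subsets $\cS$, and
\[
D=\Big(\Sigma^{-1}+\sum_{\cS}w_{\cS}\one_{\cS}\one_{\cS}^T\Big)^{-1},
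\]
then $r^{(\ell,m)}(\tr(D)/\ell)\le\frac12\log(\det\Sigma/\det D)$.
\end{proposition}

Let $2\le m\le\ell-1$ and
\[
\kappa\triangleq\frac{\ell-m}{m(\ell-1)}\in(0,1).
\]
If all the weights equal $b/\big(m\binom{\ell-1}{m-1}\big)$, then $D^{-1}$ has the eigenvalues
\begin{equation}\label{eq:pq}
p\triangleq\frac1\lambda+\kappa b\ \text{ on }\one^\perp,\qquad q\triangleq\frac1\Lambda+b\ \text{ on }\one .
\end{equation}
Each $d\in(0,1)$ determines a unique $b>0$ through $\ell d=(\ell-1)/p+1/q$. The two eigenvalues agree exactly when $d$ equals
\begin{equation}\label{eq:dc}
d_c^{(\ell,m)}\triangleq\frac{1-\kappa}{1/\lambda-\kappa/\Lambda}=\frac{(m-1)\lambda\Lambda}{(m-1)\lambda+m(\ell-1)\rho}<\lambda .
\end{equation}
For $d\ge d_c^{(\ell,m)}$, the upper bound of \cite{CXCWW} is
\[
\overline r^{(\ell,m)}(d)\triangleq\frac{\ell-1}2\log(\lambda p)+\frac12\log(\Lambda q).
\]
As $\ell\to\infty$, $d_c^{(\ell,m)}$ decreases to $d_c^{(m)}\triangleq(m-1)\lambda/m$. Define
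\[
\delta^{(m)}(d)\triangleq
\begin{cases}
0,&d\in(0,d_c^{(m)}],\\[2pt]
\frac12\varphi\big(\frac{\lambda}{m(\lambda-d)}\big),&d\in(d_c^{(m)},\lambda),\\[4pt]
\frac{\lambda(1-d)}{2m\rho(d-\lambda)},&d\in(\lambda,1).
\end{cases}
\]
The third known result is \cite[Thms. 2 and 3]{CXCWW}.

\begin{proposition}\label{prop:old}
We have $\Delta^{(\ell,m)}(d)=0$ for $d\le d_c^{(\ell,m)}$. For fixed $\rho$, $m$, and $d$, as $\ell\to\infty$,
\[
\Delta^{(\ell,m)}(d)\le
\begin{cases}
\delta^{(m)}(d)+O(1/\ell),&d\ne\lambda,\\
\frac12\sqrt{\ell/m}+O(\log\ell),&d=\lambda .
\end{cases}
\]
\end{proposition}

It is conjectured in \cite[Sec. VII]{CXCWW} that $r^{(\ell,m)}(d)=\overline r^{(\ell,m)}(d)$ for all $d>d_c^{(\ell,m)}$. Our first result identifies the distortions at which the centralized rate can be attained.

\begin{theorem}\label{thm:1}
For $\rho\in(0,1)$ and $2\le m\le\ell-1$,
\[
r^{(\ell,m)}(d)=r^{(\ell,\ell)}(d)\iff d\le d_c^{(\ell,m)} .
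\]
Moreover, $\Delta^{(\ell,m)}(d)=\Theta\big((d-d_c^{(\ell,m)})^2\big)$ as $d\downarrow d_c^{(\ell,m)}$.
\end{theorem}
\begin{IEEEproof}
See Section \ref{sec:p1}.
\end{IEEEproof}

The next result is a converse to the asymptotic part of Proposition \ref{prop:old}.

\begin{theorem}\label{thm:2}
Fix $\rho\in(0,1)$, $m\ge2$, and $d\in(0,1)$, and let $\ell\to\infty$.
\begin{enumerate}
\item If $d<1-\rho$, then
\[
\Delta^{(\ell,m)}(d)=\delta^{(m)}(d)+O(\ell^{-1/3}).
\]
\item If $d=1-\rho$, then
\[
\frac{1-o(1)}{2m}\le\frac{\Delta^{(\ell,m)}(d)}{\sqrt\ell}\le\frac{1+o(1)}{2\sqrt m}.
\]
\item If $d>1-\rho$, then
\[
\frac{\delta^{(m)}(d)}{m}-O\Big(\frac1\ell\Big)\le\Delta^{(\ell,m)}(d)\le\delta^{(m)}(d)+O\Big(\frac1\ell\Big).
\]
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
See Section \ref{sec:p2}.
\end{IEEEproof}

\begin{remark}
The upper bounds are those of \cite{CXCWW}; the lower bounds are new. Part 1 determines the rate itself up to a vanishing term: for $d<\lambda$,
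\[
r^{(\ell,m)}(d)=\frac\ell2\log\frac\lambda d+\frac12\log\frac{\ell\rho}{\lambda}+\delta^{(m)}(d)+O(\ell^{-1/3}).
\]
Part 2 shows that the gap at $d=1-\rho$ diverges for every $m$, which was known only for $m=1$.
\end{remark}

Our last result disproves the conjecture. Let
\[
d_*^{(\ell,m)}\triangleq\frac{m\ell-1}{(m-1)\ell}\,d_c^{(\ell,m)} .
\]

\begin{theorem}\label{thm:3}
For $\rho\in(0,1)$ and $2\le m\le\ell-2$,
\[
r^{(\ell,m)}(d)<\overline r^{(\ell,m)}(d),\qquad d\in(d_*^{(\ell,m)},1).
\]
This interval is nonempty if and only if $\rho>1/(1+\sqrt{\ell m})$.
\end{theorem}
\begin{IEEEproof}
See Section \ref{sec:p3}.
\end{IEEEproof}

\begin{remark}
For fixed $m$, $d_*^{(\ell,m)}\to1-\rho$ as $\ell\to\infty$. Thus the symmetric scheme is asymptotically optimal at each $d\in(d_c^{(m)},1-\rho)$, and is strictly suboptimal at each $d>1-\rho$ once $\ell$ is large. Theorem \ref{thm:3} does not exclude that its loss vanishes in the limit.
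\end{remark}

\section{Proof of Theorem \ref{thm:1}}\label{sec:p1}

Theorems \ref{thm:1} and \ref{thm:2} both rest on the following converse.

\begin{proposition}\label{prop:conv}
Let $1\le m\le\ell$, $d\in(0,1)$, and $r=r^{(\ell,m)}(d)$. There exist $d_1\in(0,\lambda]$ and $d_\ell\in(0,\Lambda]$ with $(\ell-1)d_1+d_\ell\le\ell d$ for which the numbers
\begin{align*}
\beta&\triangleq\frac1{d_\ell}-\frac1\Lambda,\qquad
\alpha\triangleq\frac{\ell-1}{\ell}\Big(\frac1{d_1}-\frac1\lambda\Big)+\frac\beta\ell,\\
\nu&\triangleq r-\frac{\ell-1}2\log\frac\lambda{d_1}-\frac12\log\frac\Lambda{d_\ell}
\end{align*}
have the following properties. First, $\nu\ge0$. Second, for all $c\in(0,\lambda)$ and $k\in[\ell]$,
\begin{equation}\label{eq:A}
\theta_k\log(1+c\beta)\le m\Big(c\alpha+\frac{2\nu}k\Big),
\end{equation}
where $\theta_k\triangleq1-(k-1)(m-1)/(\ell-1)$. Third,
\begin{equation}\label{eq:B}
r\ge\frac12\log\frac{\Lambda^2}{\ell\rho d_\ell+\lambda\Lambda}+\frac{\ell}{2m^2}\log(1+\lambda\beta).
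\end{equation}
\end{proposition}
\begin{IEEEproof}
See Appendix \ref{app:conv}.
\end{IEEEproof}

\begin{remark}
Here $d_1$ and $d_\ell$ are the eigenvalues of a distortion covariance matrix $D$. With $B=D^{-1}-\Sigma^{-1}$, we have $\ell\beta=\one^TB\one$ and $\ell\alpha=\tr(B)$. For Gaussian test channels, $B$ is a sum of positive semidefinite matrices supported on $m$ coordinates each, so $\beta\le m\alpha$. Inequality \eqref{eq:A} says that a general code can violate this constraint only by spending an excess rate $\nu$.
\end{remark}

Write $\Delta=\Delta^{(\ell,m)}(d)$ and $d_c=d_c^{(\ell,m)}$, and take $d_1,d_\ell$ from Proposition \ref{prop:conv}. We have
\begin{equation}\label{eq:viol}
\beta-m\alpha=\frac{m(\ell-1)}{\ell}\Big(\kappa\beta-\frac1{d_1}+\frac1\lambda\Big).
\end{equation}
If $d_1=d_\ell=d$, then by \eqref{eq:dc} the last factor equals
\begin{equation}\label{eq:violc}
(1-\kappa)\Big(\frac1{d_c}-\frac1d\Big).
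\end{equation}

Suppose that $\Delta=0$. By Proposition \ref{prop:cen}, $\nu=0$ and $(d_1,d_\ell)$ is the reverse water-filling solution. Taking $k=1$ in \eqref{eq:A}, dividing by $c$, and letting $c\downarrow0$ gives $\beta\le m\alpha$. If $d\ge\lambda$, then $d_1=\lambda$ and $\beta>0$, so \eqref{eq:viol} is positive, a contradiction. Hence $d<\lambda$ and $d_1=d_\ell=d$, and \eqref{eq:violc} yields $d\le d_c$. The reverse implication is in Proposition \ref{prop:old}.

It remains to find the rate of growth. For $d\le\lambda$,
\[
\Delta=\nu+\frac{\ell-1}2\log\frac d{d_1}+\frac12\log\frac d{d_\ell}.
\]
Since $(\ell-1)(d_1/d-1)+(d_\ell/d-1)\le0$, it follows that
\begin{equation}\label{eq:gap}
\Delta\ge\nu+\frac{\ell-1}2\varphi\Big(\frac{d_1}d\Big)+\frac12\varphi\Big(\frac{d_\ell}d\Big).
\end{equation}
The same calculation for the symmetric scheme gives
\[
\overline r^{(\ell,m)}(d)-r^{(\ell,\ell)}(d)=\frac{\ell-1}2\varphi\Big(\frac1{pd}\Big)+\frac12\varphi\Big(\frac1{qd}\Big).
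\]
The products $pd$ and $qd$ are smooth functions of $d$ that equal $1$ at $d_c$, and $\varphi(x)\sim(x-1)^2/2$ as $x\to1$. Therefore $\Delta=O((d-d_c)^2)$ as $d\downarrow d_c$.

In particular $\Delta\to0$, so \eqref{eq:gap} gives $\nu\le\Delta$ and $|d_1-d|+|d_\ell-d|=O(\sqrt\Delta)$. We have already shown that $\Delta>0$, so we may use \eqref{eq:A} with $k=1$ and $c=\sqrt\Delta$. Since $\log(1+x)\ge x-x^2/2$ for $x\ge0$,
\[
\beta-m\alpha\le\frac{c\beta^2}2+\frac{2m\nu}c=O(\sqrt\Delta).
\]
Replacing $d_1$ and $d_\ell$ by $d$ changes \eqref{eq:viol} by $O(\sqrt\Delta)$. Hence \eqref{eq:violc} gives $d-d_c=O(\sqrt\Delta)$, which completes the proof.

\section{Proof of Theorem \ref{thm:2}}\label{sec:p2}

By Proposition \ref{prop:old}, only the lower bounds need proof. For each $\ell$, let $r,d_1,d_\ell,\alpha,\beta,\nu$ be as in Proposition \ref{prop:conv}, and write $\Delta=\Delta^{(\ell,m)}(d)$. Implied constants may depend on $\rho$, $m$, and $d$.

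First let $d<\lambda$. We may assume $d>d_c^{(m)}$, since otherwise $\delta^{(m)}(d)=0$. Proposition \ref{prop:old} gives $\Delta=O(1)$. By \eqref{eq:gap}, $\nu=O(1)$, $d_1=d+O(\ell^{-1/2})$, and $d_\ell$ stays in a compact subset of $(0,\infty)$. Thus $\beta$ is bounded, and
\[
\beta=\frac1{d_\ell}+O(\ell^{-1}),\qquad\alpha=\frac1d-\frac1\lambda+O(\ell^{-1/2}).
\]
Apply \eqref{eq:A} with $c=\ell^{-1/3}$ and $k=\lceil\ell^{2/3}\rceil$, and divide by $c$. The three error terms $1-\theta_k$, $c\beta^2$, and $\nu/(ck)$ are all $O(\ell^{-1/3})$. Hence $\beta\le m\alpha+O(\ell^{-1/3})$, that is,
\[
\frac{d_\ell}d\ge\frac{\lambda}{m(\lambda-d)}-O(\ell^{-1/3}).
\]
The fraction on the right exceeds $1$ because $d>d_c^{(m)}$, and $\varphi$ is increasing on $[1,\infty)$. So \eqref{eq:gap} gives
\[
\Delta\ge\frac12\varphi\Big(\frac{d_\ell}d\Big)\ge\delta^{(m)}(d)-O(\ell^{-1/3}).
\]

For the other two cases, note that $\nu\ge0$ implies
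\[
d_1\ge\lambda e^{-2r/(\ell-1)}\ge\lambda-\frac{2\lambda r}{\ell-1}.
\]
The distortion constraint then gives
\begin{equation}\label{eq:dl}
d_\ell\le\ell(d-\lambda)+\lambda(1+2r).
\end{equation}

Let $d=\lambda$. Then $r^{(\ell,\ell)}(d)=\frac12\log(\Lambda/\lambda)$, so $r\to\infty$, while $r=O(\sqrt\ell)$ by Proposition \ref{prop:old}. From \eqref{eq:dl},
\[
\lambda\beta\ge\frac1{1+2r}-\frac\lambda\Lambda=\frac{1-o(1)}{2r}.
\]
The first term in \eqref{eq:B} is nonnegative, because $d_\ell\le\Lambda$ and $\ell\rho+\lambda=\Lambda$. Therefore $r\ge(1-o(1))\ell/(4m^2r)$, or $r\ge(1-o(1))\sqrt\ell/(2m)$. Subtracting $r^{(\ell,\ell)}(d)=O(\log\ell)$ proves part 2.

Finally let $d>\lambda$. Proposition \ref{prop:cen} gives
\[
r^{(\ell,\ell)}(d)=\frac12\log\frac{\rho}{d-\lambda}+O(\ell^{-1}),
\]
so $r=O(1)$ by Proposition \ref{prop:old}, and $d_\ell\le\ell(d-\lambda)+O(1)$ by \eqref{eq:dl}. Consequently
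\[
\ell\beta\ge\frac1{d-\lambda}-\frac1\rho-O(\ell^{-1})=\frac{1-d}{\rho(d-\lambda)}-O(\ell^{-1}).
\]
Substituting these bounds on $d_\ell$ and $\beta$ in \eqref{eq:B} yields
\[
r\ge\frac12\log\frac\rho{d-\lambda}+\frac{\lambda(1-d)}{2m^2\rho(d-\lambda)}-O(\ell^{-1}),
\]
which proves part 3.

\section{Proof of Theorem \ref{thm:3}}\label{sec:p3}

We first express the distortion of the symmetric scheme through $z\triangleq p/q$. By \eqref{eq:pq} and \eqref{eq:dc}, $p-\kappa q=(1-\kappa)/d_c^{(\ell,m)}$, so $z>\kappa$. Also $\ell d=(\ell-1+z)/p$. Hence
\begin{equation}\label{eq:dz}
d=d_c^{(\ell,m)}\,\frac{(\ell-1+z)(1-\kappa/z)}{\ell(1-\kappa)},
\end{equation}
which is strictly increasing in $z$. Put $\omega\triangleq\sqrt{\ell/m}$, so that $\kappa=(\omega^2-1)/(\ell-1)$. At $z=1+\omega$, the right side of \eqref{eq:dz} equals
\[
d_c^{(\ell,m)}\,\frac{(\ell+\omega)(\ell-\omega)}{\ell(\ell-\omega^2)}=d_*^{(\ell,m)} .
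\]
Thus $d>d_*^{(\ell,m)}$ if and only if $z>1+\omega$. The value $d=1$ corresponds to $b=0$, where $z=1+\ell\rho/\lambda$. So $d_*^{(\ell,m)}<1$ if and only if $\omega<\ell\rho/\lambda$, which is the stated condition on $\rho$.

Now fix $d\in(d_*^{(\ell,m)},1)$. Since $2\le m\le\ell-2$, there is a set $\mathcal K\subseteq\{5,\ldots,\ell\}$ of size $m-2$. Starting from equal weights in Proposition \ref{prop:BT}, add $\sqrt\tau/2$ to the weights of $\mathcal K\cup\{1,2\}$ and $\mathcal K\cup\{3,4\}$, and subtract $\sqrt\tau/2$ from those of $\mathcal K\cup\{1,4\}$ and $\mathcal K\cup\{2,3\}$. As $b>0$, the weights stay positive for small $\tau\ge0$. The change in $D^{-1}$ is
\[
\frac{\sqrt\tau}2\,(uv^T+vu^T),\qquad u=e_1-e_3,\quad v=e_2-e_4 .
\]
Its nonzero eigenvalues are $\pm\sqrt\tau$, with eigenvectors $u\pm v\in\one^\perp$. So two of the eigenvalues $p$ become $p\pm\sqrt\tau$. The new scheme has distortion $F/\ell$ and rate $G/2$, where
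\begin{align*}
F(b,\tau)&=\frac{\ell-3}p+\frac{2p}{p^2-\tau}+\frac1q,\\
G(b,\tau)&=\log\big(p^{\ell-3}(p^2-\tau)q\det\Sigma\big).
\end{align*}
Let $\eta\triangleq(\ell-1)\kappa=\omega^2-1$. At $\tau=0$, the partial derivatives are
\[
F_b=-\frac{\eta+z^2}{p^2},\quad F_\tau=\frac2{p^3},\quad G_b=\frac{\eta+z}p,\quad G_\tau=-\frac1{p^2}.
\]
By the implicit function theorem, we can vary $b$ smoothly with $\tau$ so that $F$ remains equal to $\ell d$. Along this curve, at $\tau=0$,
\[
\frac{\mathrm dG}{\mathrm d\tau}=G_\tau-G_b\frac{F_\tau}{F_b}=\frac{\omega^2-(z-1)^2}{p^2(\eta+z^2)}<0 .
\]
For small $\tau>0$, Proposition \ref{prop:BT} therefore gives a rate strictly below $\overline r^{(\ell,m)}(d)$ at distortion $d$.

\section{Numerical Results}\label{sec:num}

We first illustrate Theorem \ref{thm:2} for $m=2$ and $\rho=0.6$, where $d_c^{(2)}=0.2$ and $\lambda=0.4$. Table \ref{tab:gap} shows the resulting bounds on the limit points of $\Delta^{(\ell,2)}(d)$. The previous lower bound was zero in every column.

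\begin{table}[h]
\centering
\caption{Bounds on the limiting gap in nats, for $m=2$ and $\rho=0.6$}\label{tab:gap}
\begin{tabular}{c|ccccc}
$d$&0.25&0.30&0.35&0.50&0.80\\\hline
Upper bound \cite{CXCWW}&0.023&0.153&0.807&0.833&0.083\\
Lower bound&0.023&0.153&0.807&0.417&0.042
\end{tabular}
\end{table}

Next take $(\ell,m)=(4,2)$. For $\rho=0.3$, the case plotted in \cite[Fig. 3]{CXCWW}, we have $d_c^{(4,2)}=0.532$ and $d_*^{(4,2)}=0.931$. For $\rho=1/2$, the two thresholds are $5/14$ and $5/8$, and a counterexample can be checked by hand. The symmetric scheme with $b=0.174$ has distortion $d$ and rate $r$ given by
\begin{align*}
4d&=3/2.058+1/0.574\approx3.19989,\\
e^{2r}&=1.029^3\times1.435\approx1.56350 .
\end{align*}
Using only two encoders, with $w_{\{1,2\}}=w_{\{3,4\}}=0.0875$, gives
\begin{align*}
4d&=1+1/2.175+1/0.575\approx3.19890,\\
e^{2r}&=1.0875\times1.4375\approx1.56328 .
\end{align*}
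Both the distortion and the rate are smaller.

\section{Conclusion}\label{sec:con}

For positively correlated symmetric Gaussian sources, we have found exactly when overlapping encoders attain the centralized rate, and we have determined the large $\ell$ gap at all distortions below $1-\rho$. We have also shown that the symmetric Berger-Tung scheme is not optimal in general.

Two questions remain. The first is the asymptotic constant for $d\ge1-\rho$. If \eqref{eq:B} held with $m$ in place of $m^2$, the proof of Theorem \ref{thm:2} would make both remaining upper bounds tight. We expect this inequality to be true but have not proved it; our argument loses a factor of $m$ in each of \eqref{eq:key} and \eqref{eq:infl}. A proof would have to rule out gains from structured codes, which do occur in related Gaussian problems \cite{KP09}. The second question is the exact value of $r^{(\ell,m)}(d)$ for finite $\ell$ and $d>d_c^{(\ell,m)}$. In particular, the conjecture of \cite{CXCWW} is undecided for $d_c^{(\ell,m)}<d\le d_*^{(\ell,m)}$, and for $m=\ell-1$.

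\appendices

\section{Proof of Proposition \ref{prop:conv}}\label{app:conv}

Fix $\epsilon>0$ and a code with rate at most $r+\epsilon$ and distortion at most $d+\epsilon$. Apply it to $\ell!$ consecutive blocks, using a different permutation of the source labels in each. The longer code has the same rate and distortion, and we denote its length again by $n$. Its matrix
\[
D\triangleq\frac1n\sum_{t=1}^n\cov(X(t)|W)
\]
is invariant under permutations. Let $d_1$ and $d_\ell$ be the eigenvalues of $D$ on $\one^\perp$ and on $\one$. Then $D\preceq\Sigma$ and $(\ell-1)d_1+d_\ell\le\ell(d+\epsilon)$. By the maximum entropy property of the Gaussian law, $D$ is nonsingular and
\[
\nu_0\triangleq\frac{H(W)}n-\frac12\log\frac{\det\Sigma}{\det D}\ge0 .
\]
The matrix $B\triangleq D^{-1}-\Sigma^{-1}$ is positive semidefinite. It has diagonal entries $\alpha$, and eigenvalue $\beta$ on $\one$.

We shall prove \eqref{eq:A} and \eqref{eq:B} with $\nu_0$ and $H(W)/n$ in place of $\nu$ and $r$. This suffices. Indeed, $H(W)/n\le r+\epsilon$, and $\nu_0\ge0$ keeps $d_1$ and $d_\ell$ bounded away from zero, so we can pass to a subsequential limit as $\epsilon\downarrow0$.

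\emph{Side information.} We may realize the sources as
\[
X_i^n=Y^n+G_i(\lambda),
\]
where $Y^n\sim\mathcal N(0,\rho I_n)$ and the $G_i$ are standard Brownian motions in $\mathbb R^n$, all independent. For $s\in(0,\lambda]$ and $\cT\subseteq[\ell]$, put
\begin{align*}
Y_{i,s}&\triangleq Y^n+G_i(\lambda-s),\qquad N_{i,s}\triangleq X_i^n-Y_{i,s},\\
Z_{\cT,s}&\triangleq\big((Y_{i,s})_{i\in\cT},(X_i^n)_{i\notin\cT}\big).
\end{align*}
Abbreviate $Y_s\triangleq Z_{[\ell],s}$ and $Z_{i,s}\triangleq Z_{\{i\},s}$. The vectors $N_{i,s}$, $i\in\cT$, are independent $\mathcal N(0,sI_n)$ vectors and are independent of $Z_{\cT,s}$.

We use Shearer's inequality \cite{CGFS86} in the following form. Suppose that an independently drawn subfamily $\cA$ contains each member of a given family of messages with probability at least $\theta$. Then the conditional entropy of $W_{\cA}\triangleq(W_{\cS})_{\cS\in\cA}$, averaged over $\cA$, is at least $\theta$ times that of the whole family.

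The main step is the next inequality.

\begin{proposition}\label{prop:key}
For every $(\ell,m)$ code and $c\in(0,\lambda]$,
\begin{equation}\label{eq:key}
\int_0^c\Big\|\E\Big[\sum_{i}N_{i,s}\Big|W,Y_s\Big]\Big\|^2\frac{\mathrm ds}{s^2}\le2m\sum_{i=1}^{\ell}H(W|Z_{i,c}).
\end{equation}
\end{proposition}
\begin{IEEEproof}
See Appendix \ref{app:key}.
\end{IEEEproof}

\emph{Gaussian comparison.} As in \cite{WTV08,WCW10}, we compare the code with a Gaussian channel having the same distortion matrix. Let $U$ be $B^{1/2}X$ plus independent standard Gaussian noise, so that $\cov(X|U)=D$. Let $Z^n$ be any of $Y^n$ and $Z_{\cT,s}$, and let $Z$ be its single-letter version. We can write $Z(t)=AX(t)+\tilde Z(t)$, where $\tilde Z^n$ is i.i.d. Gaussian and independent of $X^n$, hence of $W$. Put $\hat X(t)\triangleq\E[X(t)|W]$. The second moments of $(X(t),\hat X(t),Z(t))$, averaged over $t$, equal those of $(X,\E[X|U],Z)$. Linear estimation from $(\hat X(t),Z(t))$ therefore gives
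\begin{equation}\label{eq:lin}
\frac1n\sum_{t=1}^n\cov(X(t)|W,Z^n)\preceq\cov(X|U,Z).
\end{equation}
If $Z$ is nondegenerate, the maximum entropy bound for the residuals $Z(t)-A\hat X(t)$ gives
\begin{equation}\label{eq:mi}
I(Z^n;W)\ge nI(Z;U).
\end{equation}

For $Z^n=Y_s$, the right side of \eqref{eq:lin} is $(s^{-1}I+B)^{-1}$, whose eigenvalue on $\one$ is $s/(1+s\beta)$. Hence
\[
\Big\|\E\Big[\sum_iN_{i,s}\Big|W,Y_s\Big]\Big\|^2\ge n\ell\Big(s-\frac s{1+s\beta}\Big)=\frac{n\ell s^2\beta}{1+s\beta}.
\]
Substituting in \eqref{eq:key} and integrating, we get
\begin{equation}\label{eq:h}
\log(1+c\beta)\le2m\,h(c),\quad h(c)\triangleq\frac1{n\ell}\sum_{i=1}^\ell H(W|Z_{i,c}).
\end{equation}
The two claims follow from two upper bounds on $h$.

\emph{Proof of \eqref{eq:A}.} Let $c<\lambda$ and $|\cT|=k$. Then $Z^n=Z_{\cT,c}$ is nondegenerate. Let $B_{\cT}$ be the principal submatrix of $B$ indexed by $\cT$. Since $H(W)/n=\nu_0+I(X;U)$, \eqref{eq:mi} gives
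\begin{align}
\frac1nH(W|Z_{\cT,c})&\le\nu_0+I(X;U)-I(Z;U)\nonumber\\
&=\nu_0+I(X;U|Z)\nonumber\\
&=\nu_0+\tfrac12\log\det(I+cB_{\cT})\nonumber\\
&\le\nu_0+\tfrac12ck\alpha .\label{eq:up}
\end{align}

For $i\in\cT$, let $\cA_{i,\cT}\triangleq\{\cS:\cS\cap\cT=\{i\}\}$. The messages $W_{\cA_{i,\cT}}$ are functions of $N_{i,c}$, $Y_{i,c}$, and $(X_j^n)_{j\notin\cT}$. So these $k$ groups of messages are conditionally independent given $Z_{\cT,c}$. Moreover, the $i$-th group has the same conditional entropy given $Z_{\cT,c}$ as given $Z_{i,c}$. Thus
\begin{equation}\label{eq:split}
H(W|Z_{\cT,c})\ge\sum_{i\in\cT}H(W_{\cA_{i,\cT}}|Z_{i,c}).
\end{equation}
Draw $\cT$ uniformly among the sets of size $k$. Conditionally on $i\in\cT$, each $\cS\ni i$ belongs to $\cA_{i,\cT}$ with probability at least $\theta_k$, by the union bound. The messages with $\cS\not\ni i$ are determined by $Z_{i,c}$. By Shearer's inequality, the right side of \eqref{eq:split} has average at least $nk\theta_kh(c)$. Together with \eqref{eq:up}, this gives
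\[
\theta_kh(c)\le\frac{c\alpha}2+\frac{\nu_0}k .
\]
Now \eqref{eq:A} follows from \eqref{eq:h} if $\theta_k\ge0$, and it is trivial otherwise.

\emph{Proof of \eqref{eq:B}.} Order the $m$-subsets arbitrarily, and let $W_{<\cS}$ denote the messages preceding $W_{\cS}$. The variable $Z_{i,\lambda}$ consists of $Y^n$ and $(X_j^n)_{j\ne i}$, so it determines every $W_{\cS}$ with $\cS\not\ni i$. By the chain rule,
\begin{align}
\sum_iH(W|Z_{i,\lambda})&\le\sum_i\sum_{\cS\ni i}H(W_{\cS}|W_{<\cS},Y^n)\nonumber\\
&=mH(W|Y^n).\label{eq:infl}
\end{align}
Combining this with \eqref{eq:h} at $c=\lambda$ yields
\[
\frac1nH(W|Y^n)\ge\frac\ell{2m^2}\log(1+\lambda\beta).
\]
Next, $Y$ equals $(\rho/\Lambda)\one^TX$ plus independent noise of variance $\rho\lambda/\Lambda$. So $\cov(Y|U)=\ell\rho^2d_\ell/\Lambda^2+\rho\lambda/\Lambda$, and \eqref{eq:mi} gives
\[
\frac1nI(Y^n;W)\ge\frac12\log\frac{\Lambda^2}{\ell\rho d_\ell+\lambda\Lambda}.
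\]
Adding the last two bounds proves \eqref{eq:B}.

\section{Proof of Proposition \ref{prop:key}}\label{app:key}

For a finite-valued function $V$ of the sources, define the score
\[
\sigma_{i,s}(V)\triangleq\frac1s\,\E[N_{i,s}|V,Z_{i,s}].
\]
We first verify the following form of the information-estimation identity of \cite{GSV05}:
\begin{equation}\label{eq:deb}
H(V|Z_{i,c})=\frac12\int_0^c\|\sigma_{i,s}(V)\|^2\,\mathrm ds .
\end{equation}
For each value $v$, let $g_{v,s}\triangleq\mathbb P(V=v|Z_{i,s})$. As a function of $Y_{i,s}$, it is the convolution of an indicator with the $\mathcal N(0,sI_n)$ density. Differentiating this convolution shows that $\sigma_{i,s}(V)=\nabla g_{v,s}/g_{v,s}$ on $\{V=v\}$. Hence
\[
\|\sigma_{i,s}(V)\|^2=\sum_v\E\big[|\nabla g_{v,s}|^2/g_{v,s}\big],
\]
where terms with $g_{v,s}=0$ are read as zero. As $s$ decreases, $g_{v,s}$ is a bounded martingale driven by $G_i$, with quadratic variation rate $|\nabla g_{v,s}|^2$. It converges to the indicator of $\{V=v\}$ as $s\downarrow0$. By It\^o's formula, the bounded process $g_{v,s}\log g_{v,s}$ has nonnegative drift $|\nabla g_{v,s}|^2/(2g_{v,s})$, and it tends to zero. Localizing, taking expectations, and summing over $v$ gives \eqref{eq:deb}.

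Now fix $s$, and work with square-integrable functions of the independent variables $Y_s,N_{1,s},\ldots,N_{\ell,s}$. Let $P_j$ be the operator that averages over $N_{j,s}$, and let $Q_j\triangleq I-P_j$. These are commuting orthogonal projections. Since $N_{i,s}$ is independent of the other variables, and $V$ is a function of $(N_{i,s},Z_{i,s})$,
\begin{equation}\label{eq:cond}
\sigma_{i,s}(V)=\frac1s\,\E\big[N_{i,s}\big|V,Y_s,(N_{j,s})_{j\ne i}\big].
\end{equation}
Write $\sigma_i\triangleq\sigma_{i,s}(W)$. By \eqref{eq:cond} and the tower property, $P_i\sigma_i=0$, so $Q_i\sigma_i=\sigma_i$. For all $i$ and $j$, it follows that
\[
\langle\sigma_i,\sigma_j\rangle=\langle Q_i\sigma_i,Q_j\sigma_j\rangle=\langle Q_j\sigma_i,Q_i\sigma_j\rangle .
\]
Bounding the last term by $\frac12(\|Q_j\sigma_i\|^2+\|Q_i\sigma_j\|^2)$ and summing gives
\begin{equation}\label{eq:ES}
\Big\|\sum_i\sigma_i\Big\|^2\le\sum_{i,j}\|Q_j\sigma_i\|^2 .
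\end{equation}

Let $W_{-j}\triangleq(W_{\cS})_{\cS\not\ni j}$. We claim that $\sigma_{i,s}(W_{-j})$ does not depend on $N_{j,s}$. For $j=i$, it is zero. For $j\ne i$, the variable $N_{j,s}$ is independent of $N_{i,s}$ and the other conditioning variables in \eqref{eq:cond} taken together, so it can be dropped from the conditioning. Since $P_j\sigma_i$ is the best approximation of $\sigma_i$ that does not depend on $N_{j,s}$,
\begin{align}
\|Q_j\sigma_i\|^2&\le\|\sigma_i-\sigma_{i,s}(W_{-j})\|^2\nonumber\\
&=\|\sigma_{i,s}(W)\|^2-\|\sigma_{i,s}(W_{-j})\|^2 .\label{eq:pyth}
\end{align}
The equality holds because $\sigma_{i,s}(W_{-j})=\E[\sigma_i|W_{-j},Z_{i,s}]$.

By \eqref{eq:cond} again,
\[
\frac1s\,\E\Big[\sum_iN_{i,s}\Big|W,Y_s\Big]=\E\Big[\sum_i\sigma_i\Big|W,Y_s\Big].
\]
So the integrand in \eqref{eq:key} is at most $\|\sum_i\sigma_i\|^2$. Applying \eqref{eq:ES} and \eqref{eq:pyth}, and integrating by \eqref{eq:deb}, we find that the left side of \eqref{eq:key} is at most
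\[
2\sum_{i,j}\big(H(W|Z_{i,c})-H(W_{-j}|Z_{i,c})\big).
\]
Each message belongs to $W_{-j}$ for exactly $\ell-m$ values of $j$. Shearer's inequality therefore gives
\[
\sum_jH(W_{-j}|Z_{i,c})\ge(\ell-m)H(W|Z_{i,c}),
\]
and \eqref{eq:key} follows.

\end{document}
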